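\documentclass[11pt,twoside]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\FF{{\bf F}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\pn{\medskip\par\noindent}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.5cm}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}
\title{Poncelet polygons in space and billiard knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We construct explicit knots which are not periodic billiard trajectories in any ellipsoid.
The proof starts from Jacobi's separation of variables. It shows that a complicated enough
trajectory either has a symmetry of order two, or carries a hidden action of the group of the
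four-punctured sphere on its Fox colorings.
\pn {\bf keywords:} Poncelet's theorem, ellipsoidal billiards, billiard knots, braids,
Fox colorings
\end{abstract}
\begin{center}
\parbox{12cm}{\small \tableofcontents}
\end{center}

\section{Introduction}

Poncelet's closure theorem has a counterpart in space, due to Darboux (\cite{Da}).
The sides of a billiard trajectory in an ellipsoid touch two confocal quadrics. If one
nonsingular trajectory closes up, so do all those which touch the same two quadrics.
The periods, winding numbers and symmetries of these polygons have been much studied,
see \cite{DR,CR}. But a simple polygon in space is also a knot, and we know of no restriction
in the literature on the knot types which occur.

A periodic trajectory without double points is called a billiard knot, after Jones and
Przytycki (\cite{JP}). The billiard knots of a cube are the Lissajous knots, which all have a
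symmetry of order two (\cite{BHJS}). Those of a circular cylinder are periodic or ribbon
(\cite{LO}). In the other direction, each knot occurs in a suitable convex prism (\cite{KP}),
and all knots occur in a nonconvex billiard of Dehornoy (\cite{De}).
Following a conjecture of Lamm, Pecker (\cite{Pe}) looked for a convex billiard containing all
knots among the elliptic cylinders. His idea is that Poncelet's theorem allows one to move a
periodic trajectory, and that this motion should destroy all its regularity.

The ellipsoids are the natural place to test this idea. Their shape depends on two parameters,
and their periodic trajectories move in two-parameter families. These trajectories need not be
symmetric, and the motion does not split into a horizontal and a vertical part.
Nevertheless, all the ellipsoids together do not contain all knots.

\pn
{\bf Theorem \ref{main}}
{\em There are infinitely many knots which are not billiard knots in any ellipsoid.}
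\pn

The knots are explicit, but very large. The obstruction is a kind of regularity which survives
the Poncelet motion. It is not a symmetry of the knot, but it acts on its colorings.
Our method also applies to elliptic cylinders, where it contradicts the main statement of
\cite{Pe}. Remark \ref{cyl} locates the gap in that paper, none of whose results is used here.

In section 2 we separate the variables, following Jacobi. We find that a nontrivial billiard
knot in an ellipsoid is either symmetric, or belongs to a class that we call Jacobi knots.

In section 3 we show that a Jacobi knot is a closed braid, and that this braid is the image of a
loop in the four-punctured sphere.

In section 4 we study the action of these loops on colorings. It satisfies quadratic relations,
and we deduce a necessary condition for a knot to be a Jacobi knot.

In section 5 we assemble pretzel tangles into knots which violate this condition.

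\section{Billiard trajectories in an ellipsoid}

Let $D=\{\sum x_i^2/a_i\le1\}$, where $a_1\ge a_2\ge a_3>0$.
In this section $K$ is a {\em nontrivial} billiard knot in $D$, travelled at unit speed.
Thus $K$ lies neither in a plane nor on a hyperboloid of one sheet. In particular $D$ is not a ball.

If two of the $a_i$ have a common value $a$, we say that $D$ is a spheroid. An $a_i$ which is not
repeated will be called simple. In a spheroid the angular momentum $J$ about the axis is constant.
It is not zero, because $K$ is not planar.

\subsection{Some classical facts}

The following matrix is a form of the usual Lax matrix of the billiard, see \cite{MV,DR}.
Put $q_\lambda(x,y)=\sum x_iy_i/(a_i-\lambda)$. Let $\delta(\lambda)$ be the product of the
{\em distinct} factors $a_i-\lambda$, and let $d\in\{2,3\}$ be its degree.
When the ball is at $x$ with velocity $v$, we set
$$
S(\lambda)=\begin{pmatrix}U&V\\V&W\end{pmatrix}
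=\delta(\lambda)\begin{pmatrix}q_\lambda(x,x)-1&q_\lambda(x,v)\\
q_\lambda(x,v)&q_\lambda(v,v)\end{pmatrix},
\qquad R=V^2-UW .
$$
The entries are polynomials in $\lambda$. The degree of $U$ is $d$, and the leading term of $R$
is $-\lambda^{2d-1}$.

At a point $x$ of the boundary, let $N=(x_i/a_i)$ be the normal. The reflection replaces $v$ by
$v-\nu N$, with $\nu=2\langle v,N\rangle/|N|^2>0$. We have $\langle x,N\rangle=1$ and
$\lambda\, q_\lambda(y,N)=q_\lambda(y,x)-\langle y,N\rangle$ for all $y$.
It follows that a flight of length $\mu$, or a reflection, changes $S$ into $MSM^t$, where
respectively
\begin{equation}\label{lax}
M=\begin{pmatrix}1&\mu\\0&1\end{pmatrix}\qquad\hbox{or}\qquad
M=\begin{pmatrix}1&0\\-\nu/\lambda&1\end{pmatrix}.
\end{equation}
Hence $R$ does not depend on time. This is Chasles' theorem on the caustics.

At a reflection we have $U(0)=0$ and $V(0)\ne0$, so $R(0)>0$.
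If $a_i$ is simple, then $U(a_i),V(a_i),W(a_i)$ are the products of $x_i^2,x_iv_i,v_i^2$ by a
nonzero constant, so $R(a_i)=0$.
In a spheroid, $S(a)$ is a nonzero constant times the Gram matrix of the projections of $x$ and
$v$ on the equatorial plane. The determinant of this Gram matrix is $J^2$, so $R(a)<0$.

The next lemma disposes of all the singular caustics. Its proof is the argument used for the
closed gaps of a periodic Sturm--Liouville problem.

\begin{lemma}\label{simple}
The real roots of $R$ are simple.
\end{lemma}
\Pf
Let $b$ be a real multiple root. Then $b\ne0$, and $b\ne a$ in a spheroid.
If $S(b)=0$ at some time, then $U(b)=0$ at all times. So $K$ lies in a coordinate plane, or on a
confocal quadric which contains segments. This is excluded.
Hence $S(b)=\eta\, ee^t$, with $\eta=\pm1$ and $e\in\RR^2$, $e\ne0$.

Let $M(\lambda)=M_s\cdots M_1$ be the product of the matrices (\ref{lax}) over a period.
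From $MSM^t=S$ we get $M(b)e=\pm e$. In a basis of determinant $1$ beginning with $e$ we have
$$
S(b)=\begin{pmatrix}\eta&0\\0&0\end{pmatrix},\qquad
M(b)=\pm\begin{pmatrix}1&m\\0&1\end{pmatrix},
$$
and $R'(b)=0$ means that $S'_{22}(b)=0$. Put $L=M'M^{-1}$. By differentiation,
$$MS'M^t-S'+LS+SL^t=0.$$
At $\lambda=b$, the entry $(1,2)$ of this equation gives $\det(e,Le)=0$.

We now compute in the original basis. Let $f_j$ be the first coordinate of
$(M_s\cdots M_{j+1})^{-1}e$. By Leibniz' rule,
$\det(e,Le)=\sum\nu_jf_j^2/b^2$, where the sum is taken over the reflections.
By the form of the flight matrix, $f_j$ cannot vanish at two consecutive reflections.
The sum is therefore positive, a contradiction.
\EPf

\subsection{Jacobi's separation of variables}

Consider three maps $A_k:\RR\to\RR^2$ of class $C^1$, and the following conditions.
\begin{itemize}
\item[(J1)] Each $A_k$ is odd, and $A_k(\phi+2\pi)=A_k(\phi)+\omega_k$ for some vector $\omega_k$.
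\item[(J2)] If $j\ne k$, then $A_j'(\phi)$ and $A_k'(\psi)$ are linearly independent for all
$\phi,\psi$.
\item[(J3)] $A_1(\phi+\pi)=A_1(\phi)+\omega_1/2$.
\end{itemize}
Assume (J1) and (J2), and let $j\ne k$. Then $\det(\omega_j,\omega_k)\ne0$, because it is the
double integral of $\det(A_j',A_k')$. The map $(\phi,\psi)\mapsto A_j(\phi)+A_k(\psi)$ is a local
diffeomorphism which induces a covering of tori, so it is a diffeomorphism of $\RR^2$.
Consequently, for every $c\in\RR^2$ the set
$$\Gamma=\{A_1(\phi_1)+A_2(\phi_2)+A_3(\phi_3)=c\}\subset\RR^3$$
is a curve, and each $\phi_k$ is a global parameter on it.

Let $Q=[-1,1]^2$. We embed the solid torus $\RR/2\pi\ZZ\times Q$ in space in the standard way,
unknotted and untwisted. We do not distinguish a knot from its mirror image.

\begin{definition}
Assume {\rm (J1), (J2), (J3)}. Suppose that the image $\overline\Gamma$ of $\Gamma$ in
$(\RR/2\pi\ZZ)^3$ is a closed curve, on which the map
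$(\phi_1,\phi_2,\phi_3)\mapsto(\phi_1,\cos\phi_2,\cos\phi_3)$ is injective.
The image of $\overline\Gamma$ in the solid torus is called a Jacobi knot.
\end{definition}

When the $A_k$ are linear, these are Lamm's billiard knots in a flat solid torus (\cite{La}).

We call a knot {\em symmetric} if it has period $2$ or is strongly positive amphicheiral.
This means that, in a suitable position, a half-turn or a central symmetry of space acts on
it without fixed points.

\begin{theorem}\label{dichotomy}
A nontrivial billiard knot in an ellipsoid is symmetric, or is a Jacobi knot.
\end{theorem}
\Pf
The elliptic coordinates of $x\in D$ are the roots of
$(q_\lambda(x,x)-1)\prod_{i=1}^3(a_i-\lambda)$. They satisfy
$0\le\lambda_3\le a_3\le\lambda_2\le a_2\le\lambda_1\le a_1$, and $\lambda_3=0$ exactly on the
boundary. They consist of the $d$ roots of $U$, which we call the moving coordinates, and in a
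spheroid of the constant $a$.

\pn{\em The intervals.}
For a moving coordinate put $y_k=V(\lambda_k)$. Then $y_k^2=R(\lambda_k)$, so $\lambda_k$ stays in
a component $I_k$ of $\{\lambda\ge0,\ R(\lambda)\ge0\}$.
Suppose that two moving coordinates share a component. It contains an $a_i$ which separates them.
This $a_i$ is simple since $R(a)<0$, and by lemma \ref{simple} it is an endpoint of the component.
One of the two coordinates is then always equal to $a_i$, so $K$ lies in the plane $x_i=0$.

Hence the $I_k$ are disjoint. Since $\deg R=2d-1$, there are no other components.
So each simple $a_i$ is an endpoint of exactly one $I_k$.

\pn{\em The motion.}
Between reflections we have $\dot U=2V$ and $\dot V=W$, which gives
$$\dot\lambda_k=-2y_k/U'(\lambda_k),\qquad \dot y_k=-R'(\lambda_k)/U'(\lambda_k).$$
A reflection leaves $(\lambda_k,y_k)$ unchanged, except that it reverses the sign of $y_k$ when
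$\lambda_k=0$. Consider the smooth curve $\{y^2=R(\lambda),\ \lambda\in I_k\}$, and identify its
two points over $0$ if $0\in I_k$. We get a circle, around which $(\lambda_k,y_k)$ turns
indefinitely in one direction.

Let $\theta_k$ be the angle on this circle which is proportional to $\int d\lambda/y$, increases
with time, and vanishes over an endpoint of $I_k$. Then $\lambda_k$ is a continuous even
$2\pi$-periodic function of $\theta_k$, strictly monotone on $[0,\pi]$.
Moreover $\dot\theta_k$ is a constant multiple of $1/U'(\lambda_k)$.

\pn{\em The angles.}
If $a_i$ is simple, then $x_i^2$ is a constant multiple of $U(a_i)$. The coordinate $x_i$ changes
sign whenever it vanishes, because $x_i=v_i=0$ would make $K$ planar.
Define the type of a moving coordinate $\lambda_k$ to be the number of $a_i$ which are endpoints
of $I_k$.
\begin{itemize}
\item In type $0$, put $\phi_k=\theta_k$. To know $\lambda_k$ is to know $\cos\phi_k$.
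\item In type $1$, place the origin of $\theta_k$ over the endpoint other than $a_i$, and put
$\phi_k=\theta_k/2$. To know $\lambda_k$ and the sign of $x_i$ is to know $\cos\phi_k$.
Adding $\pi$ to $\phi_k$ changes $x_i$ into $-x_i$.
\item In type $2$, put $\phi_k=\theta_k/2$. To know $\lambda_k$ and the signs of the two
corresponding $x_i$ is to know $\phi_k$ modulo $2\pi$.
\end{itemize}
The constant coordinate of a spheroid is given type $2$, and its $\phi_k$ is the polar angle about
the axis. The square of the distance to the axis is proportional to $U(a)$, so $\dot\phi_k$ is
proportional to $J/U(a)$.

In all cases we obtain
$$\dot\phi_k=g_k(\lambda_k)\Big/\prod_{j\ne k}(\lambda_k-\lambda_j),\qquad k=1,2,3,$$
where $g_k$ is continuous and has no zero on the range of $\lambda_k$.
Define $A_k$ by $A_k(0)=0$ and $dA_k/d\phi_k=(1,\lambda_k)/g_k(\lambda_k)$.
This derivative is even and $2\pi$-periodic, and it is $\pi$-periodic in types $1$ and $2$.
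The ranges of the $\lambda_k$ are disjoint, so (J1) and (J2) hold.
Lagrange's identity $\sum_k(1,\lambda_k)/\prod_{j\ne k}(\lambda_k-\lambda_j)=0$ shows that
$\sum A_k(\phi_k)$ is constant. Thus the angles run through a curve $\Gamma$.
Position and velocity determine the angles modulo $2\pi$. Hence $\overline\Gamma$ is a closed
curve and, $K$ being simple, the position map $\overline\Gamma\to K$ is bijective.

\pn{\em Conclusion.}
The three types add up to $3$. Suppose first that they all equal $1$; we argue as for Lissajous
knots (\cite{BHJS}). Over a period $\phi_k$ increases by $2\pi n_k$, with $n_k\in\ZZ$ and
$\sum n_k\omega_k=0$. The translation by $\pi(n_1,n_2,n_3)$ preserves $\Gamma$, and induces an
involution of $K$ without fixed points. This involution is the restriction of a diagonal isometry.
The isometry cannot be a plane reflection, since $K$ would meet the mirror. So $K$ is symmetric.

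Otherwise the types are $2,1,0$. Renumber so that $\phi_1$ has type $2$; then (J3) holds.
The position is $\Theta(\phi_1,\cos\phi_2,\cos\phi_3)$, where $\Theta$ is an embedding of the solid
torus, smooth after a monotone change of parameter in each factor.
The smallest elliptic coordinate is not of type $2$, so it is constant on each circle
$\Theta(\RR/2\pi\ZZ\times\{z\})$. Two general circles of this family thus lie on two disjoint
confocal ellipsoids. They are unknotted and their linking number is zero.
So $\Theta$ is standard, and $K$ is a Jacobi knot.
\EPf

\section{Jacobi knots and braids}\label{braids}

In this section $K$ is a Jacobi knot of braid index at least $5$.

\subsection{The four-punctured sphere}

Since $\overline\Gamma$ is closed, the $\omega_k$ satisfy an integer relation. So they generate a
lattice $\Lambda$. Let $T=\RR^2/\Lambda$. The quotient $P=T/\pm1$ is a sphere with four corners,
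the images of the points such that $2w=0$. Let $P^*$ be the complement of the corners, and
$F=\pi_1(P^*)$. An element of $F$ is {\em peripheral} if it is conjugate to a small loop around a
corner. The group $F$ is generated by four peripheral elements whose product is $1$.

On the torus $(\RR/2\pi\ZZ)^2$ we have two maps,
$$\Phi(\phi_2,\phi_3)=A_2(\phi_2)+A_3(\phi_3)\in T,\qquad
f(\phi_2,\phi_3)=(\cos\phi_2,\cos\phi_3)\in Q.$$
The first one is a covering; let $p$ be its degree. Put $X(w)=f(\Phi^{-1}(w))$.
As $\Phi$ is odd, this finite set depends only on the class of $w$ in $P$.

The curve $\overline\Gamma$ is defined by the congruence $\sum A_k(\phi_k)\equiv c$ modulo
$\Lambda$. Hence $K$ is a closed braid with $p$ strands, whose section at the angle $\phi_1$ is
$$X(w(\phi_1)),\qquad\hbox{where}\quad w(\phi_1)=c-A_1(\phi_1).$$
In particular $p\ge5$.

\begin{lemma}\label{config}
For $w\in P^*$ the set $X(w)$ has $p$ points. The resulting homomorphism $\beta$ from $F$ to the
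braid group $B_p$ sends each peripheral element to a conjugate of a product of generators
$\sigma_j^{\pm1}$ which involve disjoint pairs of strands.
The loop $w(\phi_1)$ defines an element $\gamma\in F$, and $K$ is the closure of $\beta(\gamma)$.
\end{lemma}
\Pf
We first show that, for $k=2,3$,
\begin{equation}\label{star}
2A_k(\phi)\in\Lambda\iff\phi\in\pi\ZZ .
\end{equation}
By (J1) we have $2A_k(j\pi)=j\omega_k$. Conversely, let $2A_k(\phi)\in\Lambda$, and take a point of
$\overline\Gamma$ with $\phi_k=\phi$. Changing $\phi_k$ into $-\phi_k$ gives a point of
$\overline\Gamma$ with the same image in $K$. So $\phi\equiv-\phi$ modulo $2\pi$.

Let $\xi\ne\xi'$ have the same images under $\Phi$ and under $f$. They differ by the signs of
their coordinates, and (\ref{star}) forces $\xi'=-\xi$. Then $2\Phi(\xi)=0$.
This proves the first assertion.

Now let $e\in T$ with $2e=0$. The set $\Phi^{-1}(e)$ is invariant under $\xi\mapsto-\xi$, and we
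have just seen that distinct orbits have distinct images in $Q$.
A small loop around the corner lifts to a half circle $e+u$. An orbit with one element contributes
a single point, which stays in a small disc. For an orbit $\{\xi,-\xi\}$ with two elements,
(\ref{star}) shows that neither coordinate of $\xi$ lies in $\pi\ZZ$.
So $h(u)=f(\Phi^{-1}(e+u))$, defined with the branch through $\xi$, is a local homeomorphism.
The orbit contributes the points $h(u)$ and $h(-u)$, which make a half twist in a small disc.
These discs are disjoint, which proves the second assertion.

Finally, $f$ is injective on $\Phi^{-1}(w(\phi_1))$, by the definition of a Jacobi knot.
If $w(\phi_1)$ were a corner, every point of this fibre would satisfy $\xi=-\xi$, and then $p\le4$.
\EPf

\subsection{Two lemmas on fundamental groups}

Let $\Pi$ be the free group $\pi_1(\RR^2\setminus X(w(0)))$, based at a distant point.
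The group $F$ acts on $\Pi$ through $\beta$ and Artin's action.
The point of the next lemma is that the number five does not depend on $p$.

\begin{lemma}\label{five}
There are five elements of $\Pi$ whose translates under $F$ generate $\Pi$.
\end{lemma}
\Pf
Let $E=\{(w,z)\in P^*\times\RR^2,\ z\notin X(w)\}$. This is a bundle over $P^*$, with a section
given by the distant point, so $\pi_1(E)=\Pi\rtimes F$.
It is enough to show that this group has five generators. Indeed, write them $m_ih_i$, with
$m_i\in\Pi$ and $h_i\in F$, and let $\Pi'$ be generated by the translates of the $m_i$.
Then $\Pi'\rtimes F$ contains the generators, so $\Pi'=\Pi$.

We use the other projection, from $E$ to the plane.
For $z=f(\phi_2,\phi_3)$ with $\phi_2,\phi_3\in[0,\pi]$, let $w_\pm(z)\in P$ be the class of
$A_2(\phi_2)\pm A_3(\phi_3)$. The fibre over $z\in Q$ is $P^*\setminus\{w_+(z),w_-(z)\}$, and the
fibre over $z\notin Q$ is $P^*$. By (\ref{star}), $w_+(z)=w_-(z)$ exactly when $z\in\partial Q$.

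Let $E_0$ be the part of $E$ over the interior $Q_0$ of $Q$. Take a loop of $E$, based in $E_0$ and
transverse to $P^*\times\partial Q$. The complement of $E$ in this $3$-manifold is a piecewise
$C^1$ curve. So each arc of the loop lying outside $Q$ can be pushed, with fixed ends, onto an arc
of $P^*\times\partial Q$ which avoids the curve. As $E$ is open, a slight contraction of the plane
then brings the loop into $E_0$. Thus $\pi_1(E_0)$ maps onto $\pi_1(E)$.

Let $Z$ be the finite set of the $z\in Q_0$ for which $w_+(z)$ or $w_-(z)$ is a corner.
The fibres over $Z$ have codimension two, so every loop of $E_0$ can be moved off them.
Over $Q_0\setminus Z$ we have a bundle whose fibre is a sphere with six punctures.
Its fundamental group is generated by five loops in the fibre, and by one lift of a lasso around
each $z\in Z$. We can lift the small circle of this lasso with $w$ constant and different from
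$w_\pm(z)$. The lift is then contractible in $E_0$. So the five loops generate $\pi_1(E_0)$.
\EPf

The second lemma is the only place where (J3) is used.

\begin{lemma}\label{root}
Suppose that $K$ does not have period $2$. Then $F$ has index two in a group $G$ generated by
$x_1,x_2\in F$ and $x_3,x_4\notin F$, with
$$x_1x_2x_3x_4=x_3^2=x_4^2=1.$$
All the conjugates of $x_1$ and $x_2$ in $G$ are peripheral elements of $F$, and $\gamma=g^2$ for
some $g\in G\setminus F$.
\end{lemma}
\Pf
We have $w(\phi_1+\pi)=w(\phi_1)-\omega_1/2$. If $\omega_1/2\in\Lambda$, our braid is a square and
$K$ has period $2$. So the translation by $\omega_1/2$ induces an involution $\tau$ of $P$ which
fixes no corner. It preserves the orientation, hence it has two fixed points.
The orbifold $P^*/\tau$ is a sphere with two punctures and two cone points of order $2$.

Let $G$ be its fundamental group, that is, the group of all the lifts of the identity and of $\tau$
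to the universal cover of $P^*$. The loops $x_1,x_2$ around the punctures and $x_3,x_4$ around the
cone points have the stated properties. Let $\widetilde w$ be the lift of our path, and $g$ the
lift of $\tau$ such that $g\widetilde w(\phi_1)=\widetilde w(\phi_1+\pi)$. Then $g^2=\gamma$.
\EPf

\section{Regularity of Jacobi knots}

\subsection{A lemma on quadratic relations}

For $\eps=1$ and complex coefficients, the following lemma belongs to the theory of the double
affine Hecke algebra of rank one, see Oblomkov \cite{Ob}. We need a sign and other coefficient
rings, so we give a direct proof.

\begin{lemma}\label{clifford}
Let $G$ be a group generated by $x_1,\ldots,x_4$ with $x_1x_2x_3x_4=1$, and let
$\eps:G\to\{\pm1\}$ be a homomorphism. Put $t(g)=g+\eps(g)g^{-1}$ and $t_{ij}=t(x_ix_j)$.
Let $G$ act linearly on a module over a commutative ring ${\cal O}$ in which $2$ is invertible.
Suppose that each $t(x_i)$ acts as a scalar $c_i$.

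Then every operator $t(g)$ commutes with $G$. The algebra of operators generated by $G$ is spanned
by eight elements over ${\cal O}[t_{12},t_{13},t_{23}]$.
\end{lemma}
\Pf
We work in the quotient of ${\cal O}[G]$ by the relations $t(x_i)=c_i$. The anti-involution
$g^*=\eps(g)g^{-1}$ passes to this quotient, and we extend $t$ by $t(h)=h+h^*$.
Put $v_i=x_i-c_i/2$. Then $v_i^*=-v_i$, and $v_i^2=c_i^2/4-\eps(x_i)$ is a scalar. Moreover
$$b_{ij}:=v_iv_j+v_jv_i=t_{ij}-c_ic_j/2 .$$
It follows that $t_{ij}$ commutes with $v_i$ and $v_j$.

As $(x_1x_2)^*=\pm x_3x_4$, we have $t_{12}=\pm t_{34}$. So $t_{12}$ is central.
The same argument applies to the generating systems $(x_2,x_3,x_4,x_1)$ and
$(x_1,x_3,x_3^{-1}x_2x_3,x_4)$, and shows that $t_{23}$ and $t_{13}$ are central.
The algebra is generated by $v_1,v_2,v_3$. It is therefore spanned over
${\cal O}[t_{12},t_{13},t_{23}]$ by
$$1,\quad v_1,\quad v_2,\quad v_3,\quad v_1v_2,\quad v_1v_3,\quad v_2v_3,\quad v_1v_2v_3.$$

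The map $t$ is linear over this central ring, and its values on the first seven elements are $2$,
$0$ or $b_{ij}$. It remains to see that $z=t(v_1v_2v_3)=v_1v_2v_3-v_3v_2v_1$ is central.
We have $v_1z-zv_1=v_1^2b_{23}-v_1b_{23}v_1=0$.
Since $z=-t(v_2v_1v_3)=-t(v_3v_2v_1)$, the same computation applies to $v_2$ and $v_3$.
\EPf

\subsection{Fox colorings}

A Fox coloring of a diagram assigns to each arc an element of an abelian group, in such a way that
at every crossing the colors of the two lower arcs add up to twice the color of the upper arc.
The group $B_p$ acts linearly on $p$-tuples of colors, a generator changing two adjacent colors by
$$\sigma(a,b)=(b,2b-a),\qquad \sigma^{-1}(a,b)=(2a-b,a).$$
Constant vectors are fixed. The colorings of a closed braid are the vectors fixed by the braid.

We keep the notation of section \ref{braids}, and let $F$ act through $\beta$. By lemma
\ref{config},
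\begin{equation}\label{unip}
x+x^{-1}=2\qquad\hbox{for every peripheral element }x .
\end{equation}
The elements of $F$ do not commute with $\gamma$ in general. Nevertheless, they permute its fixed
vectors.

\begin{proposition}\label{hidden}
Let $K$ be a Jacobi knot of braid index at least $5$ which does not have period $2$.
For odd $n$, the group of Fox colorings of $K$ modulo $n$ is invariant under $F$.
\end{proposition}
\Pf
Let $G$ and $g$ be as in lemma \ref{root}, and let $\eps$ have kernel $F$.
Let $C=(\ZZ/n)^p$, and consider the induced $G$-module $C\oplus gC$.
By (\ref{unip}) and lemma \ref{root}, on this module $t(x_1)=t(x_2)=2$ and $t(x_3)=t(x_4)=0$.
By lemma \ref{clifford}, the operator
$$t(g)=g-g^{-1}=g^{-1}(\gamma-1)$$
commutes with $G$. So the intersection of its kernel with $C$ is invariant under $F$.
This intersection is the set of vectors of $C$ fixed by $\gamma$.
\EPf

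\subsection{Twisted colorings}

We now use a special case of the colorings by quandle modules of \cite{AG,CEGS}.

Let $\chi$ be a Fox coloring modulo $3^r$, and let $\zeta\ne1$ be a complex number with
$\zeta^{3^r}=1$. Let ${\cal O}$ be the localization of $\ZZ[\zeta]$ at the prime $(1-\zeta)$.
It is a discrete valuation ring with residue field $\FF_3$. Put $\kappa(e)=\zeta^e+\zeta^{-e}$.
A {\em $\zeta$-coloring over $\chi$} is a map $v$ from the arcs to ${\cal O}$ such that
$$v(\alpha)+v(\alpha')=\kappa\bigl(\chi(\alpha)-\chi(o)\bigr)\,v(o)$$
at each crossing with lower arcs $\alpha,\alpha'$ and upper arc $o$.
Its reduction modulo $1-\zeta$ is a Fox coloring modulo $3$. We denote by $L(\chi,\zeta)$ the
$\FF_3$-vector space of all these reductions.

The identity $\kappa(e)\kappa(e')=\kappa(e+e')+\kappa(e-e')$ shows that
$$(a,x)*(b,y)=\bigl(2b-a,\ \kappa(a-b)\,y-x\bigr)$$
is an involutory quandle. Hence the Reidemeister moves induce linear bijections between
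$\zeta$-colorings, which are compatible with reduction. So the spaces $L(\chi,\zeta)$ can be
computed on any diagram of the knot.

Here is our necessary condition.

\begin{theorem}\label{bound}
Let $K$ be a Jacobi knot which does not have period $2$, and let $n=3^{2r+1}$.
Let $\chi$ be a Fox coloring of $K$ modulo $n$ which is not constant modulo $3$.
Suppose that, for every Fox coloring $u$ modulo $n$, the coloring $3u$ is a multiple of $\chi$ plus
a constant.

Consider the spaces $L(\chi,\zeta)$, with $\zeta^{3^r}=1$ and $\zeta\ne1$, whose dimension is at
most $4$. Then their sum has dimension less than $10^8$.
\end{theorem}
\Pf
The dimension of the space of colorings modulo $3$ is at most the braid index.
So we can suppose that this index is at least $5$, and use the braid of section \ref{braids}.

\pn{\em The group $F$ fixes $\chi$ modulo $3^r$, up to constants.}
Let $x$ be peripheral. By proposition \ref{hidden}, $x\chi$ is a coloring of $K$, so
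$3x\chi-\mu'\chi$ is constant for some integer $\mu'$. Reducing modulo $3$, we see that
$\mu'=3\mu$. Then $x\chi-\mu\chi$ is constant modulo $3^{2r}$.
By (\ref{unip}) we have $(x-1)^2=0$, so $(\mu-1)^2\chi$ is constant modulo $3^{2r}$.
As $\chi$ is not constant modulo $3$, we get $\mu\equiv1$ modulo $3^r$.
The claim follows, since the peripheral elements generate $F$.
From now on $\chi$ is taken modulo $3^r$.

\pn{\em Three operators preserve all the spaces $L(\chi,\zeta)$.}
A braid $b$ acts on pairs by $(\chi,v)\mapsto(b\chi,M(b,\chi)v)$, where $v\in{\cal O}^p$.
We have $M(bb',\chi)=M(b,b'\chi)M(b',\chi)$, and $M(b,\chi)$ does not change when a constant is
added to $\chi$. Therefore $\rho(h)=M(\beta(h),\chi)$ is a representation of $F$.
Its reduction modulo $1-\zeta$ is the Fox action on $\FF_3^p$, and the $\zeta$-colorings of $K$ are
the vectors fixed by $\rho(\gamma)$.

Let $x$ be peripheral, and write $\beta(x)=bsb^{-1}$, where $s$ is a product of generators
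$\sigma_j^{\pm1}$ on disjoint pairs of strands. Put $\chi'=b^{-1}\chi$.
Then $s\chi'=\chi'+e$ for some constant $e$, and $\rho(x)$ is conjugate to $M(s,\chi')$.
A generator $\sigma^{\pm1}$ adds to its two colors plus or minus their difference.
So the colors of each twisted pair differ by $\pm e$, and the corresponding $2\times2$ block of
$M(s,\chi')$ has trace $\kappa(e)$ and determinant $1$.
If some strand is not twisted, then $e=0$, and its block is $1$. In all cases
$$\rho(x)+\rho(x)^{-1}=\kappa(e).$$

Choose peripheral generators of $F$ with $x_1x_2x_3x_4=1$, and apply lemma \ref{clifford} with
$\eps=1$. The elements $t_{12},t_{13},t_{23}$ of $\ZZ[F]$ act on ${\cal O}^p$ by operators which
commute with $\rho(\gamma)$. Hence their Fox actions on $\FF_3^p$ preserve $L(\chi,\zeta)$.
These three operators on $\FF_3^p$ do not depend on $\zeta$, and they commute with $F$.

\pn{\em The bound.}
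Every nonzero polynomial of degree at most $4$ over $\FF_3$ divides
$H(t)=\prod_{i=1}^4(t^{3^i}-t)$, whose degree is $120$. So our sum of spaces is contained in
$$N=\{u\in\FF_3^p,\quad H(t_{12})u=H(t_{13})u=H(t_{23})u=0\}.$$
This space is invariant under $F$. By lemma \ref{clifford}, the algebra ${\cal A}$ of operators of
$N$ generated by $F$ has dimension at most $8\cdot120^3$.

A vector $u\in\FF_3^p$ defines an action of $\Pi$ on $\FF_3$, in which the $j$-th meridian acts by
$y\mapsto2u_j-y$. Under this correspondence the Fox action is induced by Artin's action.
For $m\in\Pi$, the image $\ell_m(u)$ of $0$ under $m$ is linear in $u$.
Let $m_1,\ldots,m_5$ be given by lemma \ref{five}. If $\ell_{m_i}(hu)=0$ for all $i$ and all
$h\in F$, then $\Pi$ fixes $0$, so $u=0$.
Thus the forms $\ell_{m_i}\circ h$, where $h$ runs through a basis of ${\cal A}$, have no common
zero in $N$ other than $0$. We conclude that $\dim N\le40\cdot120^3<10^8$.
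\EPf

\section{Proof of the theorem}

We shall use two classical facts on the Alexander polynomial $\Delta_K$. Equalities are understood
up to units.

\begin{theorem}\label{alex}
{\rm (Murasugi \cite{Mu})} If $K$ has period $2$, then for some odd $l$ the polynomial $\Delta_K$
is congruent modulo $2$ to a square times $1+t+\cdots+t^{l-1}$.

{\rm (Hartley--Kawauchi \cite{HK})} If $K$ is strongly positive amphicheiral, then $\Delta_K$ is a
square.
\end{theorem}

Let us describe our knots. Put $r=10^8$ and $n=3^{2r+1}$.
For $1\le i\le r$ and $m=3^i$, take the braid $\sigma_1^3\,\sigma_3^{-3}\,\sigma_5^{m}$ on six
strands. Join the ends $2,3$ and the ends $4,5$, both at the top and at the bottom.
We get a pretzel tangle $T_i$ with three columns, two upper ends and two lower ends.
Let $\alpha_0,\alpha_1,\alpha_2,\alpha_3$ be its four top arcs from left to right, and
$\alpha'_0,\ldots,\alpha'_3$ its bottom arcs. The $k$-th column goes from
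$(\alpha_{k-1},\alpha_k)$ to $(\alpha'_{k-1},\alpha'_k)$.

Stack $T_1,\ldots,T_r$ one under the other, add the two-strand braid $\sigma^{n-3-9-\cdots-3^r}$,
and close up as for a two-strand braid. Each $T_i$ connects its ends in the same way as
$\sigma^{3^i}$, and has no closed component. As $n$ is odd, we obtain a knot $K_1$, with a diagram
of $n+6r<2n$ crossings.

Let $a,b>2n$ be distinct primes. Tie the torus knot $T(a,b)$ in one of the closing strands:
$$K_{a,b}=K_1\,\#\,T(a,b).$$
The knot $T(a,b)$ has determinant $1$. So every Fox coloring of this knotted strand is constant,
whatever the group of colors.

\begin{lemma}\label{asym}
The knot $K_{a,b}$ is not symmetric.
\end{lemma}
\Pf
Let $\Psi_j$ denote the $j$-th cyclotomic polynomial. The Alexander polynomial of $K_{a,b}$ is
$\Delta_{K_1}\Psi_{ab}$. If the knot were symmetric, then by theorem \ref{alex} the product
$\Delta_{K_1}\Psi_{ab}\,(t^l-1)/(t-1)$ would be a square modulo $2$ for some odd $l$.
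Modulo $2$, the $\Psi_j$ with $j$ odd are squarefree and pairwise coprime.
So $\Delta_{K_1}$ would be divisible modulo $2$ by $\Psi_a$ if $ab$ divides $l$, and by $\Psi_{ab}$
otherwise. Both have degree at least $2n$. But $\Delta_{K_1}$ is nonzero modulo $2$, and its degree
is less than $2n$.
\EPf

\begin{lemma}\label{example}
The knot $K_{a,b}$ has a coloring $\chi$ modulo $n$ which satisfies the conditions of theorem
\ref{bound}. If $\zeta_j$ is a root of unity of order $3^j$, $1\le j\le r$, then
$\dim L(\chi,\zeta_j)\le4$, and the sum of these $r$ spaces has dimension at least $r$.
\end{lemma}
\Pf
{\em Fox colorings.} Consider $T_i$, with $m=3^i$. Let $d_k$ be the color of $\alpha_k$ minus the
color of $\alpha_{k-1}$, and put $d=d_1+d_2+d_3$. The three columns add $3d_1$, $-3d_2$ and $md_3$
to their top colors. So the colors match at the bottom when $3d_1=-3d_2=md_3$.
As $3$ divides $m$, this is equivalent to
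$$3d_1=-3d_2=md .$$
The tangle then adds $md$ to the colors of its two ends, exactly as $\sigma^m$ does.
The whole stack adds $nd=0$.

We define $\chi$ by giving the colors $0$ and $1$ to the two closing strands, and by taking
$(d_1,d_2,d_3)=(m/3,-m/3,1)$ in each tangle. Note that $\chi(\alpha'_k)=\chi(\alpha_k)+m$.
Any coloring is the sum of a constant, a multiple of $\chi$, and a coloring which vanishes on the
closing strands. For the last one we have $d=3d_1=3d_2=0$ in each tangle, so it is killed by $3$.
This proves the first assertion.

\pn{\em Twisted colorings.} Fix $j$, and let $v$ be a $\zeta$-coloring over $\chi$, with
$\zeta=\zeta_j$. It is constant on the strand $T(a,b)$, where $\chi$ is constant and the relations
are those of Fox.

Along a column, the colors $\chi$ form an arithmetic progression of some step $e$, and $v$
satisfies the recurrence $v_{k-1}+v_{k+1}=\kappa(e)v_k$. If $\zeta^e=1$, this is Fox's rule.
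If $\zeta^e\ne1$, then $\zeta^e\ne\zeta^{-e}$, and on this column
\begin{equation}\label{wave}
v=C\zeta^{\chi}+C'\zeta^{-\chi}
\end{equation}
for two complex constants $C,C'$. These constants are determined by the values of $v$ on any two
arcs whose colors $\chi$ are different modulo $3^j$.

We claim that, for $i\ne j$, if $v(\alpha_0)=v(\alpha_3)=0$ in $T_i$, then $v=0$ on $T_i$.

If $i<j$, then (\ref{wave}) holds in the three columns. Two adjacent columns share the arcs
$\alpha_k$ and $\alpha'_k$, whose colors differ by $3^i$. So the three columns have the same
constants. These are zero, because the colors of $\alpha_0$ and $\alpha_3$ differ by $1$.

If $i>j$, then the first two columns obey Fox's rule. This gives $3(v(\alpha_2)-v(\alpha_0))=0$,
so $v(\alpha_2)=0$, since ${\cal O}$ has characteristic zero. Then $v$ vanishes on the third
column. Finally the second column gives $0=v(\alpha'_2)=3v(\alpha_1)$, which proves the claim.

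Going once around the stack, we see that $v$ is determined by its values on the four top arcs of
$T_j$. So the $\zeta$-colorings form a submodule of ${\cal O}^4$. It is generated by at most four
elements, whence $\dim L(\chi,\zeta)\le4$.

In $T_j$ itself, (\ref{wave}) holds in the three columns and $\zeta^m=1$. So each column reproduces
its top values at its bottom, whatever they are. Hence there is a $\zeta$-coloring which takes the
values $0,1,0,0$ on the top arcs of $T_j$, and vanishes outside $T_j$.
For $j=1,\ldots,r$, the reductions of these colorings are linearly independent.
\EPf

We can now conclude.

\begin{theorem}\label{main}
There are infinitely many knots which are not billiard knots in any ellipsoid.
More precisely, this is the case for all the knots $K_{a,b}$.
\end{theorem}
\Pf
The Alexander polynomials of the knots $K_{a,b}$ show that they are nontrivial, and of infinitely
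many types. Suppose that $K_{a,b}$ is a billiard knot in an ellipsoid.
By lemma \ref{asym} and theorem \ref{dichotomy}, it is a Jacobi knot which does not have period
$2$. Theorem \ref{bound} and lemma \ref{example} then give $r<10^8$, a contradiction.
\EPf

\begin{remark}\label{cyl}
{\rm
Theorem \ref{dichotomy} also holds in a right cylinder over an ellipse. For a nontrivial knot, the
horizontal and vertical speeds are nonzero. Section 2, with two coordinates instead of three,
applies to the horizontal motion, and gives $\frac d{dt}\bigl(A_1(\phi_1)+A_2(\phi_2)\bigr)=(0,1)$.
The height is a monotone function of $\cos\phi_3$, where $\dot\phi_3$ is a constant $s$. This angle
behaves as one of type $1$, and we take $A_3(\phi)=(0,-\phi/s)$.
So the knots $K_{a,b}$ do not occur in elliptic cylinders either.

This disagrees with \cite{Pe}. In section 4.2 of the arXiv version of that paper, the independence
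of the arc lengths is deduced from the branch points of $\sqrt{{\rm sn}^2\phi+c^2/(1-c^2)}$, the
caustic being $x^2+y^2/c^2=1$. But for confocal ellipses, the modulus given by the uniformization
lemma of \cite{Pe} satisfies $k^2=1-1/c^2$. The radicand is then $c^2\,{\rm dn}^2\phi/(1-c^2)$.
So the radical is meromorphic, and has no branch points.
}
\end{remark}

\begin{remark}
{\rm
We have not tried to make the knots small, and we do not know the simplest knot which occurs in no
ellipsoid. The proof uses the symmetry planes of the billiard, through (J3) and through the case of
three angles of type $1$. It does not decide whether a part of an ellipsoid cut out by confocal
quadrics can contain all knots.
}
\end{remark}

\end{document}
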